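\documentclass[11pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\zm}{\mathbf{Z}}
\newcommand{\vm}{\mathbf{V}}
\newcommand{\Em}{\mathbf{E}}
\newcommand{\wm}{\mathbf{W}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\Tr}{\mathop{\rm Tr}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\title{Explicit Asymptotically Good \\ Space-Time Coded Modulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On a quasi-static MIMO channel with $n$ transmit antennas, a code carrying $R$ bits per antenna and channel use has normalized minimum determinant $O(2^{-R})$, by sphere packing. Division algebra codes, alone or under an outer code, only guarantee the order $2^{-R}/n$. We remove the factor $n$ by an explicit construction. More precisely, for every $\epsilon>0$, all $n$ and all $R$, we build codes of delay $n\,{\rm polylog}(n)$ whose normalized minimum determinant is at least $2^{-(1+\epsilon)R-C}$, where $C$ depends only on $\epsilon$. Encoding and decoding are deterministic and take time polynomial in all parameters, including $n$. The decoder corrects every noise matrix of at most unit power per entry, on every channel whose mutual information per antenna is at least $(1+\epsilon)R+C$. The codes are nonlinear multilevel codes over matrix alphabets of geometrically increasing sizes.

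\textit{Keywords:} Space-time codes, determinant criterion, asymptotically good codes, multilevel codes, mutually unbiased bases, bounded distance decoding.
\end{abstract}

%**************************************************************************%
\section{Introduction}

We study coding for a MIMO channel that stays constant during a codeword and is known to the receiver only. The coding gain on this channel is measured by the minimum determinant \cite{TSC98}, which plays the part of the minimum Hamming distance. For the Hamming distance, concatenation gives explicit and efficiently decodable codes whose rate and relative distance stay bounded away from zero \cite{Fo66,J72}. We ask for the space-time counterpart: explicit, efficiently decodable codes whose rate per antenna and normalized minimum determinant stay bounded away from zero as the number $n$ of antennas grows.

\subsection{Related work}

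Cyclic division algebras give fully diverse square codes for every $n$ \cite{SRS03,ORBV06,ESV07}, and the densest orders in such algebras are determined in \cite{VHLR09}. To increase the coding gain over longer frames, an outer code over a quotient of the order is used in \cite{LRBV09}. Oggier, Sol\'e and Belfiore \cite{OSB12} identified these quotients with matrix rings, and designed weights and codes for $n=2$ and $n=4$. They left open the choice of a distance, and of codes, for higher dimensions and deeper partitions. Further quotients are described in \cite{OS13}. These designs bound the determinant of a codeword through those of its square blocks. As recalled in Subsection \ref{subsec:coset}, the resulting guarantee falls short of the sphere packing bound by a factor of order $n$.

For Gaussian noise, division algebra codes come within a gap of capacity that depends on the number of antennas \cite{OE15,LV15}, and random lattices close this gap \cite{CLB18}. The layered scheme D-BLAST \cite{F96} approaches capacity with a simple receiver. Its minimum determinant, however, is controlled by a single diagonal layer, which fills at most about a fraction $1/n$ of the frame. The relation between determinants and the worst channel not in outage is due to \cite{KW03,TV06}. To our knowledge, no earlier polynomial time construction is asymptotically good in the above sense, even if decoding is disregarded.

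\subsection{Contribution and organization}

Logarithms are in base 2, and $\|\cdot\|$ is the Frobenius norm. An {\em $(n,T,R)$ code} is a set $\Cc$ of $2^{RnT}$ complex $n\times T$ matrices $X$ with $\|X\|^2\leq nT$. Its {\em normalized minimum determinant} is
\[
\delta(\Cc)=\frac{1}{T}\min_{X\neq X'\in\Cc}\det\big((X-X')(X-X')^*\big)^{1/n}.
\]

\begin{thm}\label{thm:main}
For every $\epsilon\in(0,1]$ there is a constant $C$ such that, for all positive integers $n,R,T$ with $T\geq n\log^C(4n)$, there is an $(n,T,R)$ code $\Cc$ with the following properties.
\begin{enumerate}
\item We have $\delta(\Cc)\geq 2^{-(1+\epsilon)R-C}$.
\item The message is recovered from $H$ and $Y=HX+W$, for any number of receive antennas, whenever
\begin{equation}\label{eq:cond}
\log\det(I+H^*H)\geq n\big((1+\epsilon)R+C\big)
\quad\mbox{and}\quad \|W\|^2\leq nT.
\end{equation}
\item Construction, encoding and decoding are deterministic. Their running time is polynomial in $n$, $T$, $R$ and, for decoding, in the bit size of $H$ and $Y$, given over $\QQ(i)$.
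\end{enumerate}
\end{thm}

Every code has $\delta(\Cc)\leq 47\cdot 2^{-R}$, and $\delta(\Cc)>0$ requires $T\geq n$. At any fixed rate, the coding gain is thus optimal up to a factor independent of $n$, and the delay is optimal up to a polylogarithmic factor. The noise $W$ may depend on $H$ and on the transmitted codeword.

Several components are borrowed. They are the diagonal layering of \cite{F96}, superposition of levels as in \cite{ETW12}, the polynomial codes of \cite{RT97,TV06,GV07}, selection among scrambled codewords as in \cite{BFH96}, and mutually unbiased bases followed by hashing as in \cite{I07,FHS13,BFW14}.

Two ideas remove the factor $n$. First, the rows of D-BLAST are merged into groups. Worst case noise costs $O(\log(n/s))$ bits per row in a group of $s$ rows, so that groups of geometrically increasing sizes cost $O(n)$ bits in total, instead of $O(n\log n)$. Second, the channel seen by a group is inverted in most directions only. The other directions are harmless because the encoder selects codewords whose singular values are well spread.

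Section \ref{sec:bounds} recalls the bounds with which the theorem should be compared. Section \ref{sec:weights} provides the outer code, the codes over matrix alphabets, and the rotations. They are assembled in Section \ref{sec:multi}, and Section \ref{sec:dec} describes the decoder and proves the theorem. Section \ref{sec:summary} discusses limitations and open problems.

%**************************************************************************%
\section{Determinant bounds}\label{sec:bounds}

\subsection{Background}

\begin{lemma}{\bf (Sphere packing bound)}
If $R\geq1$, every $(n,T,R)$ code satisfies $\delta(\Cc)\leq 47\cdot2^{-R}$.
\end{lemma}
\begin{IEEEproof}
Let $d$ be the minimum Euclidean distance. Comparing volumes in real dimension $2nT$ gives $2^{R/2}\leq 1+2\sqrt{nT}/d$. By the inequality of arithmetic and geometric means,
$\delta(\Cc)\leq d^2/(nT)\leq 4(2^{R/2}-1)^{-2}\leq 47\cdot 2^{-R}$.
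\end{IEEEproof}

\subsection{Coset codes}\label{subsec:coset}

The following comparison is not used in the proofs. Let $\Lambda$ be an order in a cyclic division algebra of degree $n$ over $\QQ(i)$. Its minimum determinant is 1, and its covolume is at least 1 \cite{VHLR09}. If a word $X=(X_1,\ldots,X_{T/n})$ over $\Lambda$ has $d_H$ nonzero blocks, Minkowski's determinant inequality gives
\[
\det(XX^*)^{1/n}\geq\sum_j|\det(X_j)|^{2/n}\geq d_H.
\]
No outer code can make $d_H$ larger than $T/n$. By a volume count, a constellation of large rate $R$ in $\Lambda^{T/n}$ needs an energy per entry of at least about $2^R/(\pi e)$. The value of $\delta$ guaranteed by the Hamming distance is therefore at most about $\pi e\,2^{-R}/n$.

%**************************************************************************%
\section{Weights and Codes}\label{sec:weights}

\subsection{The outer code}

At each level of a multilevel code, the receiver may or may not have enough signal to go on. It thus obtains prefixes of several symbol sequences, with lengths unknown to the transmitter. The matching distance is that of Rosenbloom and Tsfasman \cite{RT97}, and we use their codes.

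\begin{lemma}\label{lem:outer}
Let $p$ be a polynomial of degree less than $D$ over a finite field, and let the $\alpha_c$ be distinct elements of this field. Suppose that, for each $c$, the first $n_c$ coefficients of $p$ in powers of $x-\alpha_c$ are known. If $\sum_c n_c\geq D$, then $p$ is determined by a linear system.
\end{lemma}
\begin{IEEEproof}
The difference of two solutions has degree less than $D$ and is divisible by $\prod_c(x-\alpha_c)^{n_c}$.
\end{IEEEproof}

\subsection{Codes over matrix alphabets}

For a word $\zm=(Z_1,\ldots,Z_\ell)$ of matrices, set
\[
|\zm|_2=\Big(\frac1\ell\sum_f\|Z_f\|^2\Big)^{1/2},\qquad
|\zm|_4=\Big(\frac1\ell\sum_f\|Z_fZ_f^*\|^2\Big)^{1/4}.
\]
Both are norms, being multiples of Schatten norms of a block diagonal matrix. Words are multiplied componentwise. Since $\|EZ\|^2=\tr(E^*EZZ^*)$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{eq:holder}
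|\Em\zm|_2\leq|\Em|_4\,|\zm|_4.
\end{equation}

Let $\Qc_h=\{x+iy~|~x,y\mbox{ odd},~|x|,|y|<2^h\}$ be the QAM constellation with $2^{2h}$ points. Our alphabet is the set $\Mc_s(\Qc_h)$ of $s\times s$ matrices over $\Qc_h$, which may be labeled by the matrix ring $\Mc_s(\ZZ[i]/2^h\ZZ[i])$.

We use one classical fact about concatenated codes \cite{Fo66,J72}. For every $\eta>0$ there is $\theta_0\in(0,1)$ such that, for every large enough length $\ell'$, some binary code carries $\lfloor(1-\eta)\ell'\rfloor$ bits, corrects $\theta_0\ell'$ errors, and is constructed, encoded and decoded in deterministic polynomial time.

\begin{lemma}\label{lem:flat}
Let $0<\eta\leq1/20$. There are $\ell_0$ and a power of two $\theta<1$, depending only on $\eta$, with the following property. Let $h\geq1$, let $s$ be a power of two, and let $\ell\geq\ell_0\log(2s)$. Then there is a code of length $\ell$ over $\Mc_s(\Qc_h)$ carrying $\lfloor(1-3\eta)2hs^2\ell\rfloor$ bits, such that
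\begin{enumerate}
\item every codeword satisfies $|\zm|_2\leq2^{h+1}s$ and $|\zm|_4\leq2^{h+1}s^{3/4}$,
\item the message is recovered from any word $\vm$ with $|\vm-\zm|_2\leq3\theta s$.
\end{enumerate}
Encoding and decoding are deterministic and take polynomial time.
\end{lemma}
\begin{IEEEproof}
Choose $\theta$ with $18\theta^2\leq\eta\theta_0$. Put $\ell_1=\lceil\eta\ell\rceil$, which is at most $2\eta\ell$ if $\ell_0$ is large. Encode the message with the binary code of length $2hs^2(\ell-\ell_1)$, and read the result as $\ell-\ell_1$ matrices $Z^0_f\in\Mc_s(\Qc_h)$.

Index rows and columns by $s$ distinct elements of $\FF_{2s}$, and let $\Tr$ be the trace to $\FF_2$. For $\zeta\in\FF_{2s}$, let $Z_f^\zeta$ be obtained by multiplying the entry $(x,y)$ of $Z_f^0$ by $(-1)^{\Tr(\zeta xy)}$. In the expansion
\[
\|ZZ^*\|^2=\sum_{x,x',y,y'}z_{xy}\bar z_{x'y}z_{x'y'}\bar z_{xy'},
\]
each term gets multiplied by $(-1)^{\Tr(\zeta(x+x')(y+y'))}$. This sign has mean zero over $\zeta$ unless $x=x'$ or $y=y'$. At most $2s^3$ terms survive, so the mean of $\|Z_f^\zeta (Z_f^\zeta)^*\|^2$ is at most $2s^3(2\cdot4^h)^2\leq(2^{h+1})^4s^3$.

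The encoder tries all $\zeta$, and keeps the first one that minimizes the sum of these quantities over $f$. It encodes $\zeta$ with the binary code of length $\ell_1$, which is possible if $\ell_0$ is large. Each of these $\ell_1$ bits is sent as $\pm(1+i)$ times the Sylvester--Hadamard matrix of order $s$, a matrix with $\|ZZ^*\|^2=4s^3$. This gives the bound on $|\zm|_4$. The bound on $|\zm|_2$ holds entry by entry.

The decoder rounds each entry to $\Qc_h$. A wrong entry has an error of modulus at least 1, so at most $9\theta^2s^2\ell$ entries are wrong. A majority vote in each of the last $\ell_1$ matrices leaves at most $18\theta^2\ell\leq\theta_0\ell_1$ wrong bits, and $\zeta$ is recovered. Once the signs are removed, the other matrices contain at most $2h\cdot9\theta^2s^2\ell\leq\theta_0\cdot2hs^2(\ell-\ell_1)$ wrong bits, and the message is recovered.
\end{IEEEproof}

\subsection{A small family of rotations}

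Let $M$ be a power of 4, and $Q$ a power of two with $2\leq Q\leq\sqrt M$. Index the coordinates of $\CC^M$ by $x\in\FF_{\sqrt M}^2$. For $\xi\in\FF_{\sqrt M}$, the vectors
\[
b_{\xi,y}(x)=M^{-1/2}(-1)^{\Tr(\xi x_1x_2+y_1x_1+y_2x_2)},\qquad y\in\FF_{\sqrt M}^2,
\]
form an orthonormal basis. These bases are mutually unbiased: if $\xi\neq\xi'$, summing first over $x_1$ shows that $|\langle b_{\xi,y},b_{\xi',y'}\rangle|^2=1/M$. We keep $Q$ of them.

Cut the $\log M$ bits of a label $y$ into pieces of $\log Q$ bits, padding the last piece with zeros. The pieces are the coefficients of a polynomial $y(z)\in\FF_Q[z]$ of degree less than $\log M$, the first piece being the constant term.

\begin{defn}
A {\em seed} $\omega$ consists of one of the $Q$ bases, specified by its number, and of $z_0,z_1,z_2\in\FF_Q$ with $z_1\neq0$. The orthogonal matrix $U_M(\omega)$ has the vectors of this basis as columns, sorted according to $\phi(y)=z_1y(z_0)+z_2$, for a fixed order on $\FF_Q$ and a fixed rule for ties.
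\end{defn}

There are $S=Q^3(Q-1)$ seeds, whatever $M$ is. Each value of $\phi$ is taken exactly $M/Q$ times. Put $\sigma_M=M(1+\log M)/Q$.

\begin{lemma}\label{lem:rot}
Let $P$ be an orthogonal projection of rank $r$ in $\CC^M$. Let $A$ consist of the first $q$ columns of $U_M(\omega)$, where $q$ is a power of two and $M/Q\leq q\leq M$. Put $r_-=\min(r,q)$ and $r_+=\max(r,q)$. Among the $r_-$ largest eigenvalues of $A^*PA$, the number of those below $r_+/(2M)$ is, on average over $\omega$, at most
\[
4r_-(r_-+\sigma_M)/r_+.
\]
\end{lemma}
\begin{IEEEproof}
Put $\pi=q/M$. The columns of $A$ are those for which $\phi(y)$ lies in a fixed set of $\pi Q$ values. Given the basis, each label is selected with probability $\pi$. For $y\neq y'$, we have $y(z_0)=y'(z_0)$ with probability at most $(\log M)/Q$. Otherwise $(\phi(y),\phi(y'))$ is a uniform pair of distinct elements. Both labels are thus selected with probability at most $\pi^2+\pi(\log M)/Q$.

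Let $P_{yy'}$ be the entries of $P$ in the chosen basis. By unbiasedness, the $Q$ spaces of traceless matrices that are diagonal in the respective bases are pairwise orthogonal. Bessel's inequality and $\|P\|^2=r$ give
\[
\EE\sum_yP_{yy}^2=\frac{r^2}{M}+\EE\sum_y\Big(P_{yy}-\frac rM\Big)^2\leq\frac{r^2}{M}+\frac rQ.
\]
Consequently $\EE\tr(A^*PA)=rq/M$, and
\[
\EE\|A^*PA\|^2\leq\pi\Big(\frac{r^2}{M}+\frac rQ\Big)+\Big(\pi^2+\frac{\pi\log M}{Q}\Big)r=\frac{rq}{M^2}(r+q+\sigma_M).
\]
The rank of $A^*PA$ is at most $r_-$. The $r_-$ largest eigenvalues $x_i$ of $(M/r_+)A^*PA$ therefore satisfy $\EE\sum x_i=r_-$ and $\EE\sum(x_i-1)^2\leq r_-(r_-+\sigma_M)/r_+$. Each $x_i<1/2$ contributes at least $1/4$ to the last sum.
\end{IEEEproof}

%**************************************************************************%
\section{Multilevel coding for all $n$}\label{sec:multi}

\subsection{Parameters}

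Fix a power of two $\eta\leq\epsilon/20$, and let $\theta$ be given by Lemma \ref{lem:flat}. Choose $h$ so large that $K=2^{h+2}/\theta$ satisfies $\log K\leq(1+\eta)h$. Set
\[
\rho=16K^4,\qquad w=8\rho/\eta,\qquad v=w\log(2w\rho),\qquad J=1/\eta.
\]
These integers depend only on $\epsilon$, as will $N_0,\nu,C_1,C_2,C_3$ below. Let $N$ be the least power of 4 with $N\geq\max(n,N_0)$, where $N_0$ is a large integer. Then $N\leq4N_0n$. We build matrices with $N$ rows, and transmit their first $n$ rows.

Let $Q$ be the power of two in $[\log^4N,2\log^4N)$, let $S=Q^3(Q-1)$, and let $L=2N/\eta$. A codeword is made of $J$ {\em sections}, each section of $F$ {\em frames}, and each frame of $L+2N=(1+\eta)L$ columns. Here $F$ is the largest multiple of $S^{v+1}$ with $(1+\eta)JLF\leq T$, and the remaining columns are zero. If $C$ is large enough, the hypothesis on $T$ gives $F\geq S^{v+1}/\eta$, whence
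\begin{equation}\label{eq:T}
JLF\leq T\leq(1+\eta)^2JLF.
\end{equation}

Each section has a parameter $m$. Its $J$ values are $m_*,m_*/w^2,\ldots,m_*/w^{2J-2}$, where $m_*$ is the largest power of two not exceeding $N/\log N$. The $J$ open intervals $(m/w,wm)$ are thus disjoint. We take $N_0$ so large that, for each $m$,
\begin{equation}\label{eq:large}
m\geq\max(Q^2,N/Q),\quad \sigma_N\leq m/w,\quad \max(S,J,\rho)\leq N,\quad Q\geq\max(\ell_0\log(2N),1/\eta).
\end{equation}
In particular, Lemma \ref{lem:rot} applies whenever $m\leq q\leq M\leq N$, with $\sigma_M\leq m/w$.

\subsection{Groups and precoders}

Consider a section with parameter $m$. It has {\em groups} $g=1,2,\ldots$ of sizes
\[
s_g=1\quad(g\leq m),\qquad s_g=m\,2^{\lfloor(g-m-1)/w\rfloor}\quad(g>m).
\]
The first $m$ groups are called {\em narrow}, the others {\em wide}. Put $k_g=s_1+\ldots+s_g$, and $\kappa_g=k_{g-1}+2\rho s_g$ for $g>m$. We keep the wide groups with $\kappa_g\leq N$, so that the total size is at most $N$. Summing a geometric series gives, for all $g>m$,
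\begin{equation}\label{eq:sizes}
s_g\leq m+k_{g-1}/w,\qquad k_g\leq2ws_g,\qquad\kappa_g\leq4ws_g.
\end{equation}
Since $m\log N\leq N$, and each power of two is the size of at most $w$ wide groups, we also have
\begin{equation}\label{eq:entropy}
\sum_gs_g\log(N/s_g)\leq N+wN\sum_{i\geq0}i2^{-i}=(1+2w)N.
\end{equation}

Each frame $f$ is given $v+1$ seeds $\omega,\omega_0,\ldots,\omega_{v-1}$, every tuple occurring equally often in the section. An average over frames is thus an expectation over independent uniform seeds. The frame uses the rotation $B_f=U_N(\omega)$, and for each group an $N\times s_g$ matrix $A_{f,g}$ with orthonormal columns:
\begin{itemize}
\item For a narrow group, $A_{f,g}$ is the $g$th standard basis vector.
\item For a wide group, let $M_g$ be the smaller of $N$ and the least power of 4 which is at least $128w^2s_g$. Then $A_{f,g}$ consists of the first $s_g$ columns of $U_{M_g}(\omega_{g\bmod v})$. We regard $\CC^{M_g}$ as the span of the first $M_g$ coordinates of $\CC^N$.
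\end{itemize}

\subsection{The encoder}

A {\em subchannel} $c$ is a group, of size $s$, together with a set of $\ell$ frames of its section. There are two kinds:
\begin{itemize}
\item a wide group with all $\ell=F$ frames, for which we set $a_c=sS$,
\item a narrow group with the $\ell=F/S$ frames having a given seed $\omega$, for which we set $a_c=1$.
\end{itemize}
Let $u=\lfloor(1-3\eta)2hF/S\rfloor$. We have $F/S\geq Q$, so Lemma \ref{lem:flat} applies to every subchannel, and its code carries at least $sa_c$ symbols of $\FF_{2^u}$. There are at most $JNS\leq N^3\leq2^u$ subchannels. We assign distinct points $\alpha_c\in\FF_{2^u}$ to them.

Put $D=\lceil RnT/(Lu)\rceil$. The $RnT$ message bits, padded with zeros, are read as $L$ polynomials $p_1,\ldots,p_L$ of degree less than $D$ over $\FF_{2^u}$. We call them {\em layers}.

Let $c$ be a subchannel of size $s$. Expand each layer in powers of $x-\alpha_c$, and cut the sequence of coefficients, continued by zeros, into pieces of $a_c$ symbols. For $1\leq b\leq L/s$ and $1\leq j\leq D$, collect the $j$th pieces of the $s$ layers $p_t$ with $(b-1)s<t\leq bs$. Encode them by Lemma \ref{lem:flat} into a word $\zm_{c,b,j}$, and superpose the levels:
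\[
\zm_{c,b}=\sum_{j=1}^DK^{-j}\zm_{c,b,j}.
\]
This word has one $s\times s$ matrix, called the $b$th {\em tile}, for each frame of $c$. Its entries have modulus at most $2^{h+1}/(K-1)\leq1$.

Put $d_g=2k_{g-1}+s_g\leq2N$. In frame $f$, let $Z_{f,g}$ be the $s_g\times(L+2N)$ matrix which has the $b$th tile of group $g$ in columns
\begin{equation}\label{eq:window}
d_g+(b-1)s_g+1,\ldots,d_g+bs_g,
\end{equation}
for each $b$, and zeros elsewhere. With $\nu=8wN_0$, the frame is
\[
\tilde X_f=\nu^{-1}B_f\sum_gA_{f,g}Z_{f,g}.
\]
Juxtaposing the frames gives an $N\times T$ matrix $\tilde X$. Its first $n$ rows form the codeword $X$.

The narrow groups have orthogonal precoders, so
\[
\nu\|\tilde X_f\|\leq\sqrt{mL}+\sum_{g>m}\sqrt{s_gL}\leq4w\sqrt{NL}.
\]
Hence $\|\tilde X_f\|^2\leq nL$, and (\ref{eq:T}) gives the power constraint
\begin{equation}\label{eq:power}
\|X\|^2\leq\|\tilde X\|^2\leq nT.
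\end{equation}

The offsets $d_g$ are chosen for the following reason.
\begin{lemma}\label{lem:stair}
A tile of a group $g'>g$ that meets the columns (\ref{eq:window}) depends only on layers $p_t$ with $t\leq(b-1)s_g$.
\end{lemma}
\begin{IEEEproof}
If it is the tile of index $b'$, then $d_{g'}+(b'-1)s_{g'}<d_g+bs_g$. Since $d_{g'}-s_{g'}\geq2k_g=d_g+s_g$, we get $b's_{g'}<(b-1)s_g$.
\end{IEEEproof}

%**************************************************************************%
\section{Decoding and minimum determinant}\label{sec:dec}

Throughout this section, $\|W\|^2\leq nT$ and $\Ic=\log\det(I+H^*H)$. As in MMSE equalization \cite{ECD04}, we augment the channel:
\[
\tilde Y=\begin{pmatrix}Y\\0\end{pmatrix}=\tilde H\tilde X+\tilde W,\qquad
\tilde H=\begin{pmatrix}(H~~0)\\ I_N\end{pmatrix},\qquad
\tilde W=\begin{pmatrix}W\\-\tilde X\end{pmatrix}.
\]
By (\ref{eq:power}), $\|\tilde W\|^2\leq2nT$. The eigenvalues $\lambda_1\geq\ldots\geq\lambda_N\geq1$ of $\tilde H^*\tilde H$ satisfy $\sum_i\log\lambda_i=\Ic$.

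\subsection{The channel seen by a group}

Fix a subchannel $c$, with group $g$, size $s$, and $\ell$ frames. For each of these frames, let $\Pi_f$ be the orthogonal projection whose kernel is spanned by the columns of the matrices $\tilde HB_fA_{f,g'}$, $g'<g$. For $\mu>0$, put
\[
G_f=\Pi_f\tilde HB_fA_{f,g},\qquad
\Phi_f=(G_f^*G_f+\mu I)^{-1}G_f^*,\qquad
E_f=\mu(G_f^*G_f+\mu I)^{-1}.
\]
The operator norm of $\Phi_f$ is at most $\mu^{-1/2}$. Since $G_f^*=G_f^*\Pi_f$, we have
\begin{equation}\label{eq:filter}
\Phi_f\tilde HB_fA_{f,g'}=0\quad(g'<g),\qquad \Phi_f\tilde HB_fA_{f,g}=I-E_f.
\end{equation}
The {\em gain} of $c$ is $\chi_c=\lambda_{\kappa_g}$ if $g$ is wide. If $g$ is narrow, $G_f$ is the same vector for all frames of $c$, and the gain is $\chi_c=\|G_f\|^2$.

\begin{prop}\label{prop:E}
If $\mu\leq\chi_cs/N$, then the word $\Em=(E_f)$ satisfies $|\Em|_4\leq s^{1/4}/K$.
\end{prop}
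\begin{IEEEproof}
For a narrow group, $E_f\leq1/N\leq1/K$. Let $g$ be wide, and write $M=M_g$ and $\kappa=\kappa_g$. Let $P$ be the projection on $\kappa$ leading eigenvectors of $\tilde H^*\tilde H$, so that $\tilde H^*\tilde H\succeq\chi_cP$.

We first consider the rotation $B_f$. Call $\omega$ good if the upper left $M\times M$ block of $B_f^*PB_f$ has at least $\kappa-\rho s$ eigenvalues that are at least $M/(2N)$. If $M=N$, every $\omega$ is good. Otherwise $M\geq128w^2s\geq\kappa$. By Lemma \ref{lem:rot} and (\ref{eq:sizes}), the mean number of the $\kappa$ largest eigenvalues that fall below $M/(2N)$ is then at most $8\kappa^2/M\leq s$. By Markov's inequality, $\omega$ is good with probability at least $1-1/\rho$. For a good $\omega$, there is an orthogonal projection $P_1$ in $\CC^M$, of rank $k_{g-1}+\rho s$, with
\begin{equation}\label{eq:P1}
\|\tilde HB_fx\|^2\geq\frac{\chi_cM}{2N}\|P_1x\|^2,\qquad x\in\CC^M.
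\end{equation}

We next remove the earlier groups. The columns of all $A_{f,g'}$ with $g'\leq g$ lie in $\CC^M$. Call a group $g'<g$ far if $m<g'\leq g-v$, and near otherwise. By (\ref{eq:sizes}) and the choice of $v$, the far groups, if any, have total size at most $2ws_{g-v}=s/\rho$. The precoders of the near groups do not depend on $\omega_{g\bmod v}$.

Fix a good $\omega$ and all the other seeds except $\omega_{g\bmod v}$. In the range of $P_1$, choose a subspace of dimension $\rho s$ orthogonal to the columns of the near groups, and let $P_2$ be the projection on it. By Lemma \ref{lem:rot} with $r=\rho s$ and $q=s$, the matrix $A_{f,g}^*P_2A_{f,g}$ has on average at most $8s/\rho$ eigenvalues below $\rho s/(2M)$.

Let $P_3$ be the projection on the vectors in the range of $P_2$ that are also orthogonal to the columns of the far groups. It may depend on $\omega_{g\bmod v}$, but $P_2-P_3$ always has rank at most $s/\rho$. Replacing $P_2$ by $P_3$ thus adds at most $s/\rho$ eigenvalues below the threshold. Now $\|G_fz\|$ is the minimum of $\|\tilde HB_f(A_{f,g}z+y)\|$ over $y$ in the span of the columns of the earlier groups, and $P_3y=0$. Hence (\ref{eq:P1}) gives
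\[
G_f^*G_f\succeq\frac{\chi_cM}{2N}A_{f,g}^*P_3A_{f,g}.
\]

Count all $s$ eigenvalues as small when $\omega$ is not good. Then $G_f^*G_f$ has on average at most $10s/\rho$ eigenvalues below $\chi_c\rho s/(4N)$, a number which is at least $\rho\mu/4$. The corresponding eigenvalues of $E_f$ are at most 1, and the others are at most $4/\rho$. Therefore
$|\Em|_4^4\leq\EE\tr E_f\leq14s/\rho\leq s/K^4$.
\end{IEEEproof}

\subsection{Decoding the levels}

Let $\wm$ be the word formed by the columns (\ref{eq:window}) of $\nu\tilde W$ in the frames of $c$. These columns may contain all of the noise. For both kinds of subchannels, $F/\ell\leq N/s$. By (\ref{eq:T}) and $L=2N/\eta$, there is thus an integer $C_1$ with
\begin{equation}\label{eq:noise}
|\wm|_2^2\leq2\nu^2nT/\ell\leq C_1N^3/s.
\end{equation}
Put $C_2=C_1/\theta^2$.

\begin{defn}
The {\em depth} $j_c$ of $c$ is the largest $j\in\{1,\ldots,D\}$ such that $\chi_c\geq C_2K^{2j}(N/s)^4$. It is 0 if there is no such $j$.
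\end{defn}

\begin{lemma}\label{lem:levels}
If $p_1,\ldots,p_{t-1}$ are known, the receiver can compute the first $a_cj_c$ coefficients of $p_t$ in powers of $x-\alpha_c$.
\end{lemma}
\begin{IEEEproof}
Assume $j_c\geq1$. Take $\mu=C_2K^{2j_c}(N/s)^3$, so that Proposition \ref{prop:E} applies. Let $b=\lceil t/s\rceil$, and consider the columns (\ref{eq:window}) of $\nu\tilde Y$ in each frame of $c$. By Lemma \ref{lem:stair}, the contribution of the groups $g'>g$ can be re-encoded and subtracted. Applying the filters ${\bf\Phi}=(\Phi_f)$ then gives, by (\ref{eq:filter}),
\[
\vm=(I-\Em)\zm_{c,b}+{\bf\Phi}\wm.
\]
Write $\zm_j=\zm_{c,b,j}$. Suppose that $j\leq j_c$ and that $\zm_1,\ldots,\zm_{j-1}$ have been found. With $\zm'=\sum_{i>j}K^{j-i}\zm_i$, the receiver forms
\[
K^j\Big(\vm-(I-\Em)\sum_{i<j}K^{-i}\zm_i\Big)=\zm_j+\zm'-\Em(\zm_j+\zm')+K^j{\bf\Phi}\wm.
\]
By Lemma \ref{lem:flat}, (\ref{eq:holder}), Proposition \ref{prop:E} and (\ref{eq:noise}), the three error terms satisfy
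\begin{eqnarray*}
|\zm'|_2&\leq&2^{h+1}s/(K-1)\leq\theta s,\\
|\Em(\zm_j+\zm')|_2&\leq&(s^{1/4}/K)\,2^{h+2}s^{3/4}=\theta s,\\
|K^j{\bf\Phi}\wm|_2&\leq&K^j\big(C_1N^3/(s\mu)\big)^{1/2}\leq\theta s.
\end{eqnarray*}
The decoder of Lemma \ref{lem:flat} therefore finds the message of $\zm_j$, and hence $\zm_j$. By induction, we obtain the first $j_c$ pieces of $p_t$.
\end{IEEEproof}

\subsection{The total depth}

It remains to show that the depths account for almost all of the mutual information.

\begin{prop}\label{prop:depth}
There is a constant $C_3$ such that, if $j_c<D$ for all $c$, then
\[
\sum_ca_cj_c\geq\frac{JS}{2\log K}\big((1-\eta)^2\Ic-C_3n\big).
\]
\end{prop}
\begin{IEEEproof}
Since $j_c<D$, we have $2j_c\log K\geq\log\chi_c-\log(C_2K^2)-4\log(N/s)$. Multiply by $a_c/S$, and sum over the subchannels of one section, with parameter $m$. By (\ref{eq:entropy}),
\begin{equation}\label{eq:section}
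\frac{2\log K}{S}\sum_ca_cj_c\geq\Psi'+\Psi''-\big(\log(C_2K^2)+4+8w\big)N,
\end{equation}
where
\[
\Psi'=\frac1S\sum_{c\ {\rm narrow}}\log\chi_c,\qquad\Psi''=\sum_{g>m}s_g\log\lambda_{\kappa_g}.
\]
For $x\geq0$, let $r(x)$ be the number of $\lambda_i\geq2^x$. Then $\int_0^\infty r(x)\,dx=\Ic$.

The narrow groups account for the small values of $r(x)$. Let $\Theta\succeq I$ be the upper left $m\times m$ block of $U_N(\omega)^*\tilde H^*\tilde HU_N(\omega)$. By Gram--Schmidt orthogonalization, $\det\Theta$ is the product of the gains of the $m$ narrow subchannels with seed $\omega$. Let $n'(x)$ be the mean number of eigenvalues of $\Theta$ that are at least $2^xm/(2N)$. Then
\[
\Psi'=\EE\log\det\Theta=\int_0^\infty n'(x)\,dx-m\log\frac{2N}{m}\geq\int_0^\infty n'(x)\,dx-2N.
\]
We have $\tilde H^*\tilde H\succeq2^xP$ for a projection $P$ of rank $r=r(x)$. If $r\leq m/w$, Lemma \ref{lem:rot} and (\ref{eq:large}) give
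\[
n'(x)\geq r-4r(r+\sigma_N)/m\geq(1-8/w)r\geq(1-\eta)r.
\]

The wide groups account for the large values. We have $\Psi''=\int_0^\infty n''(x)\,dx$, where $n''(x)$ is the total size of the wide groups with $\kappa_g\leq r(x)$. Suppose that $r=r(x)\geq wm$, and let $g>m$ be the first index with $\kappa_g>r$. This group need not have been kept, but all earlier ones were, because $r\leq N$. We have $k_{g-1}\leq r$, so $s_g\leq2r/w$ by (\ref{eq:sizes}). Thus
\[
n''(x)=k_{g-1}-m>r-2\rho s_g-m\geq(1-5\rho/w)r\geq(1-\eta)r.
\]

We have shown that $n'(x)+n''(x)\geq(1-\eta)r(x)$ unless $m/w<r(x)<wm$. For each $x$, this exception occurs in at most one section. The sum of $\Psi'+\Psi''$ over all sections is therefore at least
\[
(J-1)(1-\eta)\Ic-2JN=J\big((1-\eta)^2\Ic-2N\big).
\]
We conclude by summing (\ref{eq:section}) over the sections and using $N\leq4N_0n$.
\end{IEEEproof}

\subsection{Proof of Theorem \ref{thm:main}}

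\begin{IEEEproof}
We begin with part 2. Since $F/S\geq1/\eta$, we have $u\geq(1-4\eta)2hF/S$. With (\ref{eq:T}) and $\log K\leq(1+\eta)h$, this gives
\[
D\leq1+\frac{JS}{2\log K}\cdot\frac{(1+\eta)^3}{1-4\eta}\,Rn.
\]
Moreover,
\[
(1+\epsilon)\frac{(1-\eta)^2(1-4\eta)}{(1+\eta)^3}\geq(1+\epsilon)(1-9\eta)\geq1.
\]
Take $C$ with $(1-\eta)^2C\geq C_3+2\log K$. Under (\ref{eq:cond}), Proposition \ref{prop:depth} yields $\sum_ca_cj_c\geq D$, an inequality which is trivial if some $j_c=D$. Lemmas \ref{lem:levels} and \ref{lem:outer} now recover $p_1,\ldots,p_L$ one after the other. In particular the encoder is injective, so that by (\ref{eq:power}) its image is an $(n,T,R)$ code. The decoding rule is defined, and correct, for all complex $H$ and $W$ satisfying (\ref{eq:cond}).

For part 1, let $X\neq X'$ be codewords, and $\Gamma=(X-X')(X-X')^*/T$. For $x>0$, take $H=(\Gamma+xI)^{-1/2}$ and $W=H(X-X')$. Then $\|W\|^2\leq nT$ and $HX=HX'+W$. This output cannot be decoded to both messages, so $H$ violates (\ref{eq:cond}):
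\begin{equation}\label{eq:reg}
\det\big(I+(\Gamma+xI)^{-1}\big)<2^{n((1+\epsilon)R+C)}.
\end{equation}
Letting $x\to0$ gives $\det(\Gamma)^{1/n}\geq2^{-(1+\epsilon)R-C}$.

For part 3, the numbers $D$ and $u$, the number of subchannels, and the bit size of the entries of $X$ are polynomial in $n,T,R$. The binary fields involved are constructed in deterministic polynomial time \cite{S90}. The matrices $U_M(\omega)$ are rational, so the projections and filters are obtained by linear algebra over $\QQ(i)$. To find the depths, one compares eigenvalues of $\tilde H^*\tilde H$ with rational numbers, which amounts to computing signatures of Hermitian matrices over $\QQ(i)$. All other steps are calls to Lemmas \ref{lem:outer} and \ref{lem:flat}.
\end{IEEEproof}

With $k<n$ receive antennas, the criterion of \cite{TV06} involves the $k$ smallest eigenvalues instead of the determinant. It is controlled as well.

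\begin{cor}
For any two distinct codewords and any $k\leq n$, the product of the $k$ smallest eigenvalues of $(X-X')(X-X')^*/T$ is at least $2^{-n((1+\epsilon)R+C)}$.
\end{cor}
\begin{IEEEproof}
Every eigenvalue of the matrix in (\ref{eq:reg}) is at least 1. Keep the $k$ largest ones, and let $x\to0$.
\end{IEEEproof}

%**************************************************************************%
\section{Summary and Perspectives}\label{sec:summary}

We constructed space-time codes for every number of antennas and every rate, with polynomial time bounded distance decoding. At fixed rate, their coding gain stays within a constant of the sphere packing bound as $n$ grows. Table \ref{table:summary} gives the comparison.

\begin{table}[h]
\begin{center}
\begin{tabular}{lcc}
\hline
code & normalized minimum determinant & delay \\
\hline
coset codes, Hamming bound (large $R$) & guarantee of $O(2^{-R}/n)$ & multiple of $n$\\
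Theorem \ref{thm:main} & at least $2^{-(1+\epsilon)R-C}$ & $n\log^C(4n)$ or more\\
any code & at most $47\cdot2^{-R}$ & any\\
\hline
\end{tabular}
\caption{Performance at $R$ bits per antenna and channel use}
\label{table:summary}
\end{center}
\end{table}

This addresses the design problem of \cite{OSB12} in all dimensions and at all depths, but by leaving its algebraic setting. Our codes are nonlinear and depend on the rate, so they are not lattices with non-vanishing determinant. The result is also asymptotic: the constant $C$ is very large, and we claim no improvement for $n=2,3,4$. The following questions are left open.
\begin{itemize}
\item Can the term $\epsilon R$ be removed, so that the gap to the sphere packing bound is also uniform in the rate?
\item Can the delay of an explicit asymptotically good family be reduced to $O(n)$?
\item Can an explicit lattice, and in particular a linear coset code over a matrix ring, reach the same coding gain with polynomial delay? The selection step of Lemma \ref{lem:flat} has no evident linear substitute.
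\end{itemize}

\end{document}
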